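\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\cl}{\overline}

\begin{document}
\title{Increasing Curves on the Brownian Sheet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dalang and Mountford showed that the Brownian sheet, unlike Brownian motion, has points of increase along suitable curves. We prove that it is strictly increasing along entire Jordan arcs. Almost surely, a point lies inside such an arc if and only if it belongs to a nontrivial component of its level set. It follows that every continuous function on a compact interval is the profile of the sheet along some curve.
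\end{abstract}

\section{Introduction}

Brownian motion is monotone on no interval, and by a theorem of Dvoretzky, Erd\H os and Kakutani \cite{DEK} it does not even have a point of increase. With two time parameters one is free to choose the curve along which to travel. How regular can this choice make the profile?

The Brownian sheet is the continuous centered Gaussian field with
\[
\mathbb{E}\,W(s,t)W(s',t')=\min(s,s')\min(t,t').
\]
Kendall \cite{K} showed that its level sets are disconnected at typical points. Mountford \cite{M} found points lying on the boundary of both a positive and a negative excursion set, or \emph{bubble}. Dalang and Mountford then constructed monotone curves along which the sheet has a point of increase \cite{DM97}, and refined this to lines and broken lines \cite{DM02}. They also showed that a typical continuous function of two variables, in the sense of Baire, has no point of increase along any monotone curve \cite{DMrae}.

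These constructions give increase at a single point. For increase along a whole curve, the known result is a restriction: a curve along which the sheet gives a differentiable function is itself nowhere differentiable \cite{DM96}. Whether there is \emph{any} curve along which the sheet is strictly increasing has, to our knowledge, remained open. This circle of questions is surveyed in \cite{DM00,D}. The closest constructive result we know is the Jordan curve in a level set of additive Brownian motion \cite{DM01}, which relies on an additive structure that the sheet lacks.

We answer the question affirmatively. The main results are a description of all the points through which a strictly increasing arc passes (Theorem \ref{thm:main}), and a criterion for two points to be joined by such an arc (Theorem \ref{thm:lift}). In particular, every continuous function on $[0,1]$ equals $W\circ\gamma$ for some curve $\gamma$ (Corollary \ref{cor:trace}).

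An increasing arc has to cross every level in an interval, so estimates valid for almost every level do not suffice. Our main estimate holds at all levels at once: a bubble of large diameter cannot have small height. In the language of persistent homology, short bars are carried by small sets.

The paper is organized as follows. Section \ref{sec:bubbles} introduces bubbles, their merge levels, and two conditions on them. Section \ref{sec:sheet} verifies these conditions for the sheet. Section \ref{sec:arcs} constructs the arcs, by an argument that is deterministic. The Appendix collects the plane topology that we use.

\section{Bubbles and Merge Levels}\label{sec:bubbles}

\subsection{Definitions}

Let $\Omega=(0,\infty)^2$, with distances measured in the maximum norm, and let $f:\Omega\to\R$ be continuous. A \emph{box} is a nondegenerate closed rectangle in $\Omega$ with rational corners and sides parallel to the axes. A \emph{continuum} is a nonempty compact connected set; it is \emph{nontrivial} if it is not a point.

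\begin{dfn}
Let $D$ be a box or $\Omega$. An \emph{upper bubble} of $D$ at level $a$ is a connected component $U$ of $D\cap\{f>a\}$. Its \emph{height} is $\sup_U f-a$. \emph{Lower bubbles} and their heights are defined in the same way from $\{f<a\}$.
\end{dfn}

Bubbles are open in $D$ and path connected. Every statement about upper bubbles has a \emph{mirror} statement about lower ones, obtained by replacing $f$ with $-f$.

For $x,y$ in a box $Q$, the \emph{merge level} $m_Q(x,y)$ is the supremum of $\min_\gamma f$ over the paths $\gamma$ in $Q$ from $x$ to $y$. Thus $x$ and $y$ lie in the same upper bubble at level $a$ if and only if $a<m_Q(x,y)$. We have
\[
m_Q(x,y)\ge\min\{m_Q(x,z),m_Q(z,y)\},\qquad m_Q(x,y)\ge\min_K f
\]
for every $z\in Q$ and every continuum $K\subset Q$ containing $x$ and $y$. The function $m_Q$ is continuous, since moving $x$ along a segment changes it by at most the oscillation of $f$ on that segment.

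\begin{dfn}
A number $a$ is a \emph{saddle value} of $Q$ if $a=m_Q(x,y)<\min\{f(x),f(y)\}$ for some $x,y\in Q$, or if the mirror condition holds. We write $\Sigma(Q)$ for the set of saddle values. A level is \emph{ordinary} if it is not a saddle value of any box.
\end{dfn}

Moving $x$ and $y$ within their bubbles at level $a$ does not change $m_Q(x,y)$, so they can be taken rational. Hence $\Sigma(Q)$ is countable and ordinary levels are dense. We will also use the following immediate fact:
\begin{equation}\label{eq:touch}
\text{if $a\notin\Sigma(Q)$, then distinct upper bubbles of $Q$ at level $a$ have disjoint closures.}
\end{equation}

\subsection{Regular Functions}

\begin{dfn}\label{dfn:regular}
The function $f$ is \emph{regular} if the following two conditions hold.
\begin{itemize}
\item[(H)] For every box $Q$ and $\ell>0$ there is $\eta>0$ such that every bubble of $Q$ of diameter at least $\ell$, upper or lower and at any level, has height at least $\eta$.
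\item[(S)] Disjoint boxes have no saddle value in common.
\end{itemize}
\end{dfn}

\begin{rem}
The upper bubbles of $Q$, ordered by inclusion, form the merge tree of the superlevel sets of $f$ \cite{EH}. The height of a bubble when it is absorbed by one with a larger maximum is the length of the corresponding bar. So (H) bounds the length of a bar from below in terms of the diameter of the bubble that carries it.
\end{rem}

In the rest of this section $f$ is regular.

\subsubsection{Large bubbles}

\begin{lem}\label{lem:finite}
Fix a box $Q$ and $\ell>0$, and call a bubble of $Q$ large if its diameter is at least $\ell$. At each level there are finitely many large bubbles. Moreover, there is a finite set $F\subset\Sigma(Q)$ with the following property and its mirror: if two distinct large upper bubbles at level $b$ lie in one upper bubble at level $b'<b$, then $F$ meets $(b',b]$.
\end{lem}

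\begin{proof}
Take $\eta$ from (H). Choose a finite set $E\subset Q$ such that every point of $Q$ is joined to $E$ by a segment on which $f$ varies by less than $\eta/2$. Every large bubble contains a point of $E$, which gives the first claim. Two bubbles as in the second claim contain points $e,e'\in E$ with
\[
b'<m_Q(e,e')\le b<\min\{f(e),f(e')\}.
\]
Let $F$ consist of the saddle values given by pairs of points of $E$.
\end{proof}

\begin{lem}\label{lem:local}
Let $B$ be a bubble of $D$ of diameter at least $\ell$. Let $Q\subset D$ be a box containing all points of $D$ within distance $2\ell$ of a point $z$. Then each $w\in\cl B$ with $|w-z|<\ell$ lies in the closure of a bubble of $Q$ that is contained in $B$ and has diameter at least $\ell$.
\end{lem}

\begin{proof}
Let $y\in B$ with $|y-z|<\ell$. The bubble of $Q$ containing $y$, at the level of $B$, either equals $B$ or reaches distance $2\ell$ from $z$. In both cases it has diameter at least $\ell$. There are finitely many such bubbles, so one of them has $w$ in its closure.
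\end{proof}

\subsubsection{Continua in level sets}

The next lemma is standard plane topology and is proved in the Appendix.

\begin{lem}\label{lem:sep}
Let $L$ be a lower and $U$ an upper bubble of a box $Q$, both at level $b$. There is a continuum $Z(L,U)$ with
\[
\cl L\cap\cl U\subset Z(L,U)\subset\cl L\cap\{f=b\}
\]
that meets every path in $Q$ from $L$ to $U$. If the diameters of $L$ and $U$ and both sides of $Q$ are at least $\ell$, then $Z(L,U)$ has diameter at least $\ell$. In particular, it is nontrivial.
\end{lem}

\begin{lem}\label{lem:sides}
Let $Z\subset Q\cap\{f=b\}$ be a continuum of diameter at least $\ell>0$.
\begin{itemize}
\item[(a)] If $b\notin\Sigma(Q)$, then $Z$ lies in the closure of a single upper bubble of $Q$ at level $b$.
\item[(b)] For any $b$, the set $Z$ meets the closure of an upper bubble of $Q$ at level $b$ of diameter at least $\ell/4$.
\end{itemize}
\end{lem}

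\begin{proof}
(a) Let $z\in Z$, and let $Q'\subset Q$ be an arbitrarily small box that is a neighborhood of $z$ in $Q$. The component $Z'$ of $Z\cap Q'$ containing $z$ is nontrivial. Apply (H) to the upper bubble of $Q'$ at level $b-\varepsilon$ that contains $Z'$. For small $\varepsilon$ we obtain $y_\varepsilon\in Q'$ with $f(y_\varepsilon)\ge b+\eta/2$ and $m_Q(y_\varepsilon,z)>b-\varepsilon$, where $\eta$ does not depend on $\varepsilon$. A limit point $y\in Q'$ satisfies $f(y)>b$ and $m_Q(y,z)\ge b$.

Any two points $y,y'$ obtained in this way, from any points of $Z$, satisfy $m_Q(y,y')\ge b$. Equality would make $b$ a saddle value. So all these points lie in one upper bubble, and they accumulate at every point of $Z$.

(b) One coordinate projection of $Z$ has length at least $\ell$. Hence $Z$ crosses two disjoint strips of $Q$ that are boxes of width at least $\ell/4$, and each strip contains a subcontinuum of $Z$ crossing it. By (S), $b$ is not a saddle value of one of the two strips. Apply (a) there.
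\end{proof}

\section{Bubbles of the Brownian Sheet}\label{sec:sheet}

The goal of this section is the following.

\begin{thm}\label{thm:regular}
The Brownian sheet is almost surely regular.
\end{thm}

\subsection{Decomposition of the Field}

Write $f=W$. We use two properties of $f$ on a box $I\times J$. First, $f$ is almost surely H\"older continuous with exponent $2/5$ \cite{Kh}. Second,
\begin{equation}\label{eq:dec}
f(s,t)=X(s)+V(s,t),
\end{equation}
where $X$ is a Brownian motion with variance $\sigma^2>0$ per unit time, independent of $V$. Indeed, take $X(s)=W(s,t_0)$ with $t_0=\min J$. The same holds with $s$ and $t$ exchanged.

\begin{lem}\label{lem:anti}
Let $Q_1,Q_2\subset I\times J$ be boxes whose projections on the $s$-axis are at distance $d>0$. Let $\mu_i$ be the merge level, or the mirror merge level, of a fixed pair of points in $Q_i$. Then
\[
\prob(|\mu_1-\mu_2|\le\varepsilon)\le\frac{\varepsilon}{\sigma\sqrt d}.
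\]
\end{lem}

\begin{proof}
Say $Q_1$ lies to the left of $Q_2$, and let $(s_1,s_2)$ be the gap between the projections. Adding a constant to $f$ on $Q_i$ adds the same constant to $\mu_i$. So $\mu_1-X(s_1)$ and $\mu_2-X(s_2)$ are determined by $V$ and the increments of $X$ outside the gap. Hence $\mu_2-\mu_1$ is the sum of $X(s_2)-X(s_1)$ and an independent variable, and its density is at most $(2\pi\sigma^2d)^{-1/2}$.
\end{proof}

Disjoint boxes are separated in at least one coordinate. There are countably many boxes and rational pairs of points, so Lemma \ref{lem:anti} shows that (S) holds almost surely.

\subsection{Low Bubbles at One Level}

Call a bubble of a box \emph{spanning} if it meets both vertical sides of the box. Let $\kappa=\prob(|\sigma G|\le1)<1$, where $G$ is standard normal.

\begin{lem}\label{lem:one}
Let $R\subset I\times J$ be a box of width $w$, and fix $z\in R$ and $\theta,H>0$. The upper bubble of $R$ at level $f(z)-\theta$ that contains $z$ is spanning and of height at most $2H$ with probability at most $\kappa^{\lfloor w/(2H^2)\rfloor}$.
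\end{lem}

\begin{proof}
The event involves only $V$ and the increments of $X$. After a reflection, we may therefore assume that the right side of $R$ is at distance at least $w/2$ from $z=(s_0,t)$. Put $b=f(z)-\theta$, $n=\lfloor w/(2H^2)\rfloor$ and $s_j=s_0+jH^2$.

Let $B_j$ be the component of $z$ in $R\cap\{s\le s_j\}\cap\{f>b\}$. Let $E_j$ be the event that $B_j$ meets the line $s=s_j$ and $f\le b+2H$ on $B_j$. The event in the lemma implies $E_1\cap\dots\cap E_n$. Each $E_j$ is determined by $V$ and the increments of $X$ to the left of $s_j$.

On $[s_j,s_{j+1}]$ write
\[
X(s)=X(s_j)+\xi\,\frac{s-s_j}{H^2}+\beta(s),
\]
where $\beta$ is a Brownian bridge and $\xi$ is an independent $N(0,\sigma^2H^2)$ variable. Condition on $V$, on $\beta$, and on the increments of $X$ to the left of $s_j$.

Suppose that $E_{j+1}$ occurs for two values $\xi'<\xi''$, with corresponding functions $f'\le f''$ and components $B'\subset B''$. Take $y\in B'$ on the line $s=s_{j+1}$. Then
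\[
\xi''-\xi'=f''(y)-f'(y)<(b+2H)-b=2H.
\]
So $E_{j+1}$ confines $\xi$ to an interval of length $2H$, and its conditional probability is at most $\kappa$. Multiplying over $j$ proves the lemma.
\end{proof}

\subsection{Low Bubbles at All Levels}

A low spanning bubble might exist only for an extremely short range of levels, so Lemma \ref{lem:one} cannot simply be summed over a grid of levels. In that case, however, the level is very close to a merge level. By Lemma \ref{lem:anti}, this is unlikely to happen in two separated strips at once.

Fix a box $R=I\times J$. The \emph{strips of generation $k$} are the $2^k$ boxes $I'\times J$, where $I'$ is an interval of the $k$-th stage of the middle-thirds construction on $I$. Each has two \emph{children} in generation $k+1$.

\begin{prp}\label{prp:children}
Almost surely, for all large $k$, there is no level $b$ and no strip of generation $k$ such that both its children have a spanning upper bubble at level $b$ with height in $(2^{-k-1},2^{-k}]$.
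\end{prp}

\begin{proof}
Put $H=2^{-k}$ and $\varepsilon=H^{30}$. The constants $c,C$ below depend only on $R$. In each strip $R'$ of generation $k+1$ fix an $H^3$-dense set $E(R')$ of at most $CH^{-6}$ points. Consider two events.
\begin{itemize}
\item[$\mathcal A_k$:] For some $R'$, some $z\in E(R')$ and some integer $1\le n\le 2H/\varepsilon$, the upper bubble of $R'$ at level $f(z)-n\varepsilon$ containing $z$ is spanning and has height at most $2H$.
\item[$\mathcal B_k$:] For the children $R_1,R_2$ of some strip of generation $k$, and some $z_i,z_i'\in E(R_i)$, we have $|m_{R_1}(z_1,z_1')-m_{R_2}(z_2,z_2')|\le\varepsilon$.
\end{itemize}
The children have width $3^{-k-1}|I|$, and so does the gap between them. For large $k$, Lemmas \ref{lem:one} and \ref{lem:anti} give
\[
\prob(\mathcal A_k)\le CH^{-36}\kappa^{c(4/3)^k},\qquad
\prob(\mathcal B_k)\le C\,2^kH^{-24}\,3^{k/2}\varepsilon\le CH^4 .
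\]
So almost surely neither event occurs for large $k$. By H\"older continuity we may also assume that $f$ varies by less than $H/4$ on every segment in $R$ of length at most $H^3$.

Let $B$ be a spanning upper bubble of $R'$ at level $b$, with height in $(H/2,H]$. It contains a point $z\in E(R')$. Choose $n$ so that $b'=f(z)-n\varepsilon$ lies in $[b-\varepsilon,b)$; then $1\le n\le 2H/\varepsilon$.

The upper bubble $B'\supset B$ at level $b'$ is spanning. Since $\mathcal A_k$ fails, its height exceeds $2H$. So $B'$ contains a point $z'\in E(R')$ with $f(z')>b'+7H/4>b+H$. This point is not in $B$, and therefore
\[
b-\varepsilon<m_{R'}(z,z')\le b.
\]
If both children of a strip had such a bubble at the same level $b$, then $\mathcal B_k$ would occur.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regular}]
It remains to prove (H). Suppose that Proposition \ref{prp:children} holds for all $k\ge k_0$, and that $R$ has a spanning upper bubble at level $b$ of height at most $2^{-k_0}$. Let $\gamma$ be a path in this bubble joining the vertical sides of $R$. By compactness, $\min_\gamma f>b$.

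We claim that for every $k\ge k_0$, some subpath of $\gamma$ crosses a strip of generation $k$ inside a bubble of that strip, at level $b$, of height at most $2^{-k}$. For $k=k_0$ any strip will do. Given the claim for $k$, the subpath has further subpaths crossing each of the two children. They lie in spanning bubbles of the children, of height at most $2^{-k}$. By Proposition \ref{prp:children}, one of these has height at most $2^{-k-1}$, which is the claim for $k+1$.

The claim gives $\min_\gamma f\le b+2^{-k}$ for all $k\ge k_0$, a contradiction. So every spanning upper bubble of $R$, at any level, has height greater than $2^{-k_0}$.

Almost surely this holds for all boxes $R$, for $-f$, and with $s$ and $t$ exchanged. Finally, cut a box $Q$ into finitely many vertical strips, and into finitely many horizontal strips, of width at most $\ell/3$. A bubble of $Q$ of diameter at least $\ell$ contains a path crossing one of them. This gives (H).
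\end{proof}

\section{From Bubbles to Arcs}\label{sec:arcs}

Until Section \ref{ss:main}, $f$ is any regular function. An \emph{increasing arc} is a continuous map $\gamma:[\alpha,\beta]\to\Omega$, with $\alpha<\beta$, such that $f(\gamma(a))=a$ for all $a$. It is necessarily injective. Every curve along which $f$ is strictly increasing can be parametrized in this way.

\subsection{Linked Points}

Let $L$ be a lower bubble of a box $Q$ at level $\alpha$, and $U$ an upper bubble of $Q$ at level $\beta>\alpha$. For $a\in[\alpha,\beta]$, let $L_a\supset L$ and $U_a\supset U$ be the lower and upper bubbles of $Q$ at level $a$ containing them. Put
\[
S_a=\cl{L_a}\cap\cl{U_a}\subset\{f=a\}.
\]

\begin{dfn}
Points $x,y$ with $f(x)=\alpha<\beta=f(y)$ are \emph{linked in $Q$} if, for some such $L$ and $U$, we have $x\in S_\alpha$, $y\in S_\beta$, and $S_a\ne\emptyset$ for all $a\in[\alpha,\beta]$.

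A point $w$ is \emph{$\ell$-two-sided in $Q$} if it lies in the closure of an upper bubble and in the closure of a lower bubble of $Q$ at level $f(w)$, both of diameter at least $\ell$.
\end{dfn}

\begin{lem}\label{lem:link}
Let $z\in Q$ and $a=f(z)$, and let $\ell>0$ be at most the shorter side of $Q$. Then $z$ has a convex neighborhood $N$, open in $Q$, with the following property. Any two $\ell$-two-sided points $u,v\in N$ with $f(u)<f(v)$ are linked in $Q$, provided that $a\notin\Sigma(Q)$ or $z\in\{u,v\}$.
\end{lem}

\begin{proof}
Take $F$ from Lemma \ref{lem:finite} for the diameter $\ell/4$, and choose $\delta>0$ with $F\cap[a-\delta,a+\delta]\subset\{a\}$. Choose $N$ so small that $|f-a|<\delta$ on $N$, and that every bubble at level $a$ of diameter at least $\ell$ which meets $N$ has $z$ in its closure. This is possible because there are finitely many such bubbles.

By mirror symmetry we may assume that $a\notin\Sigma(Q)$ or $v=z$. Let $L$ be the lower bubble at $u$, and $U$ the upper bubble at $v$, given by two-sidedness. For $b\in[f(u),f(v)]$, both $L_b$ and $U_b$ have diameter at least $\ell$ and meet $N$.

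Suppose first that $a\notin\Sigma(Q)$ or $b<a$. Then $F$ misses $(a-\delta,b]$, and Lemma \ref{lem:finite} gives:
\begin{itemize}
\item[$(*)$] An upper bubble at level $b$ of diameter at least $\ell/4$ that is joined to $N$ within $Q\cap\{f>a-\delta\}$ equals $U_b$.
\end{itemize}
The continuum $Z=Z(L_b,U_b)$ has diameter at least $\ell$. It meets $N$, because $N$ contains a segment from $L_b$ to $U_b$. By Lemma \ref{lem:sides}(b), $Z$ meets the closure of an upper bubble of diameter at least $\ell/4$, and by $(*)$ this bubble is $U_b$. Since $Z\subset\cl{L_b}$, we get $S_b\neq\emptyset$. Applying $(*)$ with $b=f(u)$ to the upper bubble at $u$ gives $u\in S_{f(u)}$.

It remains to show that $v\in S_{f(v)}$. If $a\notin\Sigma(Q)$, this follows from the mirror of $(*)$. If $v=z$, then $L_a$ meets $N$ and has diameter at least $\ell$, so $z\in\cl{L_a}$ by the choice of $N$.
\end{proof}

\subsection{Subdividing a Link}

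\begin{prp}\label{prp:refine}
Let $x,y$ be linked in $Q$, and let $r>0$. There are points $x=x_0,x_1,\dots,x_n=y$ with $f(x_0)<\dots<f(x_n)$ such that each pair $x_{i-1},x_i$ is linked in a box $Q_i\subset Q$ of diameter at most $r$.
\end{prp}

\begin{proof}
Take $L,U,S_a$ from the definition, and let $S=\bigcup_aS_a$. All levels below lie in $[\alpha,\beta]$. We begin with three facts about $S$.

\smallskip\noindent
\emph{(1) If $b$ is ordinary, then $S_b=Z(L_b,U_b)$.} By Lemma \ref{lem:sides}(a), the continuum $Z(L_b,U_b)$ lies in the closure of an upper bubble. It contains the nonempty set $S_b\subset\cl{U_b}$, so by \eqref{eq:touch} that bubble is $U_b$. This proves the claim. In particular, $S_b$ is connected and meets every path from $L_b$ to $U_b$.

\smallskip\noindent
\emph{(2) If $z\in S_a$ and $N$ is a neighborhood of $z$ in $Q$, then $S_b$ meets $N$ for all ordinary $b$ close enough to $a$.} We may take $N$ convex. Pick $u\in L_a\cap N$ and $v\in U_a\cap N$. Join $u$ to $L$ by a path in $L_a$, and $v$ to $U$ by a path in $U_a$. These paths are compact, so $u\in L_b$ and $v\in U_b$ for $b$ close to $a$. By (1), the segment from $u$ to $v$ meets $S_b$.

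\smallskip\noindent
\emph{(3) Each $z\in S$ has a neighborhood $N(z)$, open in $Q$, such that any $u,v\in S\cap N(z)$ with $f(u)<f(v)$ are linked in a box inside $Q$ of diameter at most $r$, provided that $f(z)$ is ordinary or $z\in\{u,v\}$.} Choose a box $Q'\subset Q$ of diameter at most $r$ that is a neighborhood of $z$ in $Q$. The bubbles $L_b$ and $U_b$ contain $L$ and $U$, so their diameters are bounded below. By Lemma \ref{lem:local}, for small $\ell$ all points of $S$ at distance less than $\ell$ from $z$ are $\ell$-two-sided in $Q'$. Apply Lemma \ref{lem:link} in $Q'$.

\smallskip
Let $P$ consist of $x$ and the points of $S$ that can be reached from $x$ by a chain of the required kind. Call a level $b$ \emph{good} if it is ordinary and $S_b\subset P$.

\smallskip\noindent
\emph{(4) Let $b$ be ordinary, and let $A$ be the set of points of $S_b$ that are limits of points of $P\cap\{f<b\}$. If $A\neq\emptyset$, then $b$ is good.} The set $A$ is closed. To see that it is open in $S_b$, let $z\in A$ and $z'\in S_b\cap N(z)$. Pick $u\in P\cap N(z)$ with $f(u)<b$. By (2), $z'$ is a limit of points of $S\cap N(z)$ with levels in $(f(u),b)$. By (3) these points belong to $P$, so $z'\in A$. Since $S_b$ is connected, $A=S_b$. Finally, $A\subset P$ by (3).

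\smallskip\noindent
\emph{(5) If $z\in P$ and $a=f(z)<\beta$, then all ordinary $b>a$ close enough to $a$ are good.} By (3), every point of $S\cap N(z)$ with level above $a$ belongs to $P$. By (2), $S_b$ meets $N(z)$. By (2) again, a point of $S_b\cap N(z)$ is a limit of points of $S\cap N(z)$ with levels in $(a,b)$. Now apply (4).

\smallskip
Good levels exist, by (5) with $z=x$. Let $a^*$ be their supremum. We claim that $S_{a^*}\subset P$. This is clear if $a^*$ is good. Otherwise there are good levels $b<a^*$ arbitrarily close to $a^*$. For $z\in S_{a^*}$, one such $S_b$ meets $N(z)$ by (2), and then $z\in P$ by (3).

Since $S_{a^*}$ is nonempty, (5) forces $a^*=\beta$. Hence $y\in P$.
\end{proof}

We pass to the limit through nested chains, as in the classical proof that Peano continua are arcwise connected \cite{N}.

\begin{thm}\label{thm:lift}
Let $L$ and $U$ be a lower and an upper bubble of $Q$ at levels $\alpha<\beta$. Let $x\in\cl L$ and $y\in\cl U$ satisfy $f(x)=\alpha$ and $f(y)=\beta$. There is an increasing arc in $Q$ from $x$ to $y$ if and only if $x\in S_\alpha$, $y\in S_\beta$, and $S_a\neq\emptyset$ for all $a\in[\alpha,\beta]$.
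\end{thm}

\begin{proof}
If $\gamma$ is such an arc, then $\gamma([\alpha,a))\subset L_a$ and $\gamma((a,\beta])\subset U_a$. So $\gamma(a)\in S_a$ for every $a$.

Conversely, suppose the condition holds. Apply Proposition \ref{prp:refine} repeatedly, using $r=2^{-k}$ on every link at stage $k$. The levels of the chain points give successively finer partitions of $[\alpha,\beta]$. Each closed interval $T$ of the $k$-th partition comes with a box $Q_T$ of diameter at most $2^{-k}$. This box contains the two chain points at the endpoints of $T$, and all later boxes belonging to subintervals of $T$.

For $a\in[\alpha,\beta]$ choose nested intervals $T_k\ni a$, one from each partition, and let $\gamma(a)$ be the common point of the boxes $Q_{T_k}$. There is a choice only when $a$ is a division point, and then every choice gives the chain point at level $a$. Thus $\gamma(T)\subset Q_T$ for every $T$, and $\gamma$ is continuous. Since $a\in T_k\subset f(Q_{T_k})$ for all $k$, we have $f(\gamma(a))=a$.
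\end{proof}

\subsection{Increasing Arcs on the Sheet}\label{ss:main}

\begin{thm}\label{thm:main}
Almost surely, the following are equivalent for all $z\in\Omega$, where $a=W(z)$:
\begin{itemize}
\item[(i)] $z$ is an interior point of a Jordan arc along which $W$ is strictly increasing;
\item[(ii)] $z$ lies in the closure of a component of $\{W>a\}$ and in the closure of a component of $\{W<a\}$;
\item[(iii)] $z$ lies in a nontrivial continuum contained in $\{W=a\}$.
\end{itemize}
Almost surely, such points exist at every level $a\in\R$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:regular} we may assume that $f=W$ is regular. Clearly (i) implies (ii).

\smallskip\noindent
\emph{(ii) implies (i) and (iii).} By Lemma \ref{lem:local}, $z$ is $2\ell$-two-sided in some box $Q$, for some $\ell$ smaller than the sides of $Q$. Let $L$ and $U$ be the corresponding bubbles. Then $z\in Z(L,U)$, which gives (iii).

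Take $N$ from Lemma \ref{lem:link}, and a path in $U$ of diameter at least $\ell$ that meets $N$. For ordinary $b>a$ close to $a$, this path lies in an upper bubble $U'$ at level $b$. Also, $L$ lies in a lower bubble $L'$ at level $b$. The continuum $Z(L',U')$ has diameter at least $\ell$ and meets $N$ at some point $v$. By Lemma \ref{lem:sides}(a) and its mirror, $v$ is $\ell$-two-sided.

So $z$ and $v$ are linked, and Theorem \ref{thm:lift} gives an increasing arc starting at $z$. The mirror argument gives one ending at $z$. Their concatenation proves (i).

\smallskip\noindent
\emph{(iii) implies (ii).} Let $Z\subset\{f=a\}$ be a nontrivial continuum. By (S), the boxes having $a$ as a saddle value intersect pairwise. So there is a point $p$ contained in all of them; if there are no such boxes, $p$ is arbitrary.

Let $w\in Z\setminus\{p\}$, and take a box $Q$ with $w$ in its interior and $p\notin Q$. Then $a\notin\Sigma(Q)$. For some $\ell>0$, every point of $Z$ near $w$ lies in a subcontinuum of $Z\cap Q$ of diameter at least $\ell$. By Lemma \ref{lem:sides}(a), it lies in the closure of an upper bubble of $Q$ of diameter at least $\ell$. There are finitely many of these, and by \eqref{eq:touch} only one upper bubble of $Q$ has $w$ in its closure. So the closure of this bubble contains a neighborhood of $w$ in $Z$.

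In particular, $w\in\cl B$ for some upper bubble $B$ of $\Omega$. Combined with Lemma \ref{lem:local}, the same argument shows that $Z\cap\cl B$ is a neighborhood in $Z$ of each of its points other than $p$. If $p\notin Z\cap\cl B$, then $Z\cap\cl B$ is open and closed in $Z$, hence equal to $Z$. Thus every point of $Z$, including $p$ if $p\in Z$, lies in the closure of an upper bubble. The mirror argument completes (ii).

\smallskip\noindent
\emph{Existence.} The sheet is unbounded above and below. So for each $a$, some box has both an upper and a lower bubble at level $a$. Lemma \ref{lem:sep} then gives a nontrivial continuum in $\{W=a\}$.
\end{proof}

\begin{cor}\label{cor:trace}
Almost surely, for every continuous $g:[0,1]\to\R$ there is a continuous curve $\gamma:[0,1]\to\Omega$ with $W\circ\gamma=g$.
\end{cor}

\begin{proof}
Let $A_M$ be the event that there is an increasing arc defined on $[-M,M]$. It is the projection of a Borel set, hence measurable for the completed law. The field $W(\lambda^2s,t)$ has the law of $\lambda W(s,t)$, so $\prob(A_M)$ does not depend on $M$. By Theorem \ref{thm:main} at level $0$, $\prob(A_M)\to1$ as $M\downarrow0$. Hence $\prob(A_M)=1$ for every $M$. Given $g$, compose it with an increasing arc defined on $[-M,M]$, for an integer $M\ge\max|g|$.
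\end{proof}

\section{Concluding Remarks}

\begin{itemize}
\item The proof of regularity uses only H\"older continuity and the decomposition \eqref{eq:dec} in both directions. So Theorem \ref{thm:lift} and the equivalences in Theorem \ref{thm:main} also hold for additive Brownian motion $X(s)+Y(t)$. They remain true after adding any independent field that is locally $2/5$-H\"older.

\item Corollary \ref{cor:trace} holds for the $N$-parameter sheet for every $N\ge2$, by restriction to a two-dimensional slice. It fails for $N=1$: a Brownian path is monotone on no interval, so no profile is strictly increasing.

\item By \cite{DM96}, the increasing arcs of the sheet are nowhere differentiable. We have not determined the smallest Hausdorff dimension that such an arc can have.

\item Section \ref{sec:arcs} applies to every regular function. Lemma \ref{lem:one}, however, uses one Gaussian variable to move a whole column of the field. Proving (H) for isotropic fields, such as L\'evy's Brownian motion, would need a different estimate.
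\end{itemize}

\section{Appendix: Continua in a Rectangle}

We use the following classical facts \cite{Ku,N}.

\begin{itemize}
\item If a continuum $Z$ is not contained in a closed set $C$, then every component of $Z\cap C$ meets the boundary of $C$. So if $C$ is a neighborhood of $z\in Z$ and $Z$ is nontrivial, the component of $z$ in $Z\cap C$ is nontrivial.
\item A planar continuum that meets both boundary lines of a strip has a subcontinuum inside the strip that meets both lines.
\item A rectangle is unicoherent: if it is the union of two continua, their intersection is connected.
\end{itemize}

\begin{proof}[Proof of Lemma \ref{lem:sep}]
The bubble $U$ is disjoint from $\cl L$. Let $O$ be the component of $Q\setminus\cl L$ that contains $U$; it is open in $Q$. The closure of every component of $Q\setminus\cl L$ meets the connected set $\cl L$, so $Q\setminus O$ is a continuum. By unicoherence, $Z=\cl O\cap(Q\setminus O)$ is a continuum.

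The set $Z$ is the boundary of $O$ in $Q$. It therefore meets every path from $L$ to $U$, and it contains $\cl L\cap\cl U$. It lies in $\cl L\setminus L$, where $f=b$.

Finally, suppose that $Z$ has diameter less than $\ell$. Then it lies in a closed square $C$ with sides parallel to the axes and shorter than $\ell$. The set $Q\setminus C$ is path connected and meets both $L$ and $U$. This gives a path from $L$ to $U$ that avoids $Z$, a contradiction.
\end{proof}

\end{document}
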